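\documentclass{amsart}
\usepackage{amssymb,tikz}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\FS}{\mathsf{FS}}
\newcommand{\Sp}{\mathsf{Sp}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\B}{\mathcal{B}}

\title[Components of friends-and-strangers graphs]{The components of friends-and-strangers graphs on complete multipartite graphs and joins}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the number of connected components of the friends-and-strangers graph $\FS(X,Y)$ for every graph $X$ and every complete multipartite graph $Y$. This strengthens Zhu's connectivity criterion, gives the count that Zhu asked for when $X$ has a long bridge, and removes the transitivity hypothesis from a theorem of Fujita, Nakamigawa, and Sakuma. For connected $X$, outside the known cases of cycles and stars, the answer is a product of multinomial coefficients, one for each partition class. For bipartite $Y$ there are also explicit factors of $2$ and $6$, and the factor $6$ occurs for infinitely many graphs. We extend the product formula to all joins of three or more graphs, and we give a connectivity criterion for joins of two graphs with at least two vertices each. No computer calculation is used.
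\end{abstract}

\maketitle

\section{Introduction}\label{sec_intro}
All graphs below are finite and simple, and $|X|$ is the number of vertices of $X$. We study the following construction of Defant and Kravitz.

\begin{definition}[\cite{DK}]
Let $|X|=|Y|=n$. A \emph{configuration} is a bijection $\sigma:V(X)\to V(Y)$. A \emph{friendly swap} interchanges the values of $\sigma$ at the two ends of an edge of $X$, provided that these values are adjacent in $Y$. The \emph{friends-and-strangers graph} $\FS(X,Y)$ has the configurations as vertices and the friendly swaps as edges. We write $c(X,Y)$ for its number of connected components.
\end{definition}

One pictures the vertices of $Y$ as people standing on $X$, where neighbors may trade places if they are friends. Then $c(X,Y)$ counts the arrangements up to such trades.

When $Y$ is a star, this is a sliding puzzle with one blank, which Wilson \cite{Wilson} solved for biconnected $X$. Kornhauser, Miller, and Spirakis \cite{KMS} allowed several blanks. Their puzzle corresponds to the book graph $Y=K_{1,\dots,1,k}$, for which Brunck and Kwan \cite{BK} computed $c(X,Y)$ in general. Wang, Lu, and Chen \cite{WLC} decided when $\FS(X,K_{2,n-2})$ is connected, and Zhu \cite{Zhu} did so for every complete multipartite graph $K_{k_1,\dots,k_t}$, where $k_1\le\dots\le k_t$. The main obstruction in these results is the following.

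\begin{definition}[\cite{Mil,WLC}]
For $h\ge2$, an \emph{$h$-bridge} is a path on $h$ vertices whose edges are cut-edges, whose interior vertices have degree $2$, and whose ends are not leaves.
\end{definition}

Zhu's theorem says that if $X$ is connected and not a cycle, and $k_t\le n-2$, then $c(X,K_{k_1,\dots,k_t})=1$ exactly when $X$ has no $(n-k_t)$-bridge and the two graphs are not both bipartite. Zhu asked for the number of components when the longest bridge has exactly $n-k_t$ vertices, and singled out $t=k_1=2$ as a first case. The same puzzle was studied earlier by Fujita, Nakamigawa, and Sakuma \cite{FNS} under the name \emph{colored pebble motion}. They found the number of components in the \emph{transitive} case, in which every person can reach every vertex. This hypothesis also excludes $(n-k_t)$-bridges.

We count the components with no restriction on bridges. The answer is expressed through a decomposition that Nakamigawa and Sakuma used for pebble motion.

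\begin{definition}[cf.\ \cite{NS1,NS2}]
Let $X$ be connected and $2\le h<n=|X|$. An \emph{$h$-block} of $X$ is a maximal connected subgraph which, as a graph in its own right, has no $h$-bridge. Let $\B_h(X)$ be the set of $h$-blocks, and put
\[
\mu_h(X)=\frac{(n-h)!}{\prod_{B\in\B_h(X)}(|B|-h)!}.
\]
\end{definition}

By Lemma~\ref{lem_blocks}, the $h$-blocks are found by repeatedly cutting at an $h$-bridge and keeping a copy of the bridge in both pieces. Moreover, $\mu_h(X)$ is a multinomial coefficient, which equals $1$ exactly when $X$ has no $h$-bridge.

Let $\Sp(p,q,r)$ be the \emph{spider} formed by three paths, with $p,q,r\ge1$ edges, that start at a common vertex. Let $\Theta$ be the graph in Figure~\ref{fig_theta}. We need three of its subgraphs: $W_7$ is a hexagon with a pendant edge, $W_8$ is a hexagon with a pendant path of two edges, and $W_8'$ is a hexagon with pendant edges at two opposite vertices.

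\begin{figure}[ht]
\centering
\begin{tikzpicture}[every node/.style={circle,draw,inner sep=2pt}]
\node(v3) at (0,0){$3$}; \node(v6) at (4.5,0){$6$};
\node(v2) at (1.5,0.9){$2$}; \node(v1) at (3,0.9){$1$};
\node(v4) at (1.5,0){$4$}; \node(v5) at (3,0){$5$};
\node(v8) at (1.5,-0.9){$8$}; \node(v7) at (3,-0.9){$7$};
\draw (v1)--(v2)--(v3)--(v4)--(v5)--(v6)--(v7)--(v8);
\draw (v1)--(v6) (v3)--(v8);
\end{tikzpicture}
\caption{The graph $\Theta$ is the path $1,\dots,8$ with the chords $\{1,6\}$ and $\{3,8\}$.}
\label{fig_theta}
\end{figure}

\begin{definition}\label{def_weight}
Let $M$ be a connected graph with no $\ell$-bridge and $|M|=\ell+a$, where $1\le a\le\ell$. We call $M$ \emph{$\ell$-exceptional} if one of the following holds:
\begin{enumerate}
\item $a=3$ and $M$ is a spider $\Sp(p,q,r)$;
\item $a=4$ and $M=\Sp(2,2,\ell-1)$;
\item $\ell=4$ and $M$ is $W_7$, $W_8$, $W_8'$, or $\Theta$.
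\end{enumerate}
Put $w_\ell(M)=1$ if $a=1$ or $M$ is non-bipartite, $w_\ell(M)=6$ if $M$ is $\ell$-exceptional, and $w_\ell(M)=2$ otherwise.
\end{definition}

\begin{theorem}\label{thm_main}
Let $X$ be a connected graph on $n$ vertices that is not a cycle.
\begin{enumerate}
\item If $t>2$ and $k_1,\dots,k_t$ are positive integers with sum $n$, then
\[
c(X,K_{k_1,\dots,k_t})=\prod_{i=1}^t\mu_{n-k_i}(X).
\]
\item If $2\le k\le\ell$ and $k+\ell=n$, then
\[
c(X,K_{k,\ell})=\mu_k(X)\,\mu_\ell(X)\prod_{M\in\B_\ell(X)}w_\ell(M).
\]
\end{enumerate}
\end{theorem}

The omitted cases are known, so this determines $c(X,Y)$ for every $X$ and every complete multipartite $Y$. Stars $Y$ are treated in \cite{Wilson,BK}. A cycle $X$ gives $\gcd(k_1,\dots,k_t)\prod_i(k_i-1)!$ components \cite{Zhu}. If $X$ has components $X_1,\dots,X_r$, then $c(X,Y)=\sum\prod_jc(X_j,Y[V_j])$, summed over the ordered partitions $(V_1,\dots,V_r)$ of $V(Y)$ with $|V_j|=|X_j|$ \cite{DK}.

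Case (2) takes most of the work, and we split it into two statements. Fix a configuration of $K_{k,n-k}$ on a connected graph $X$. Let $\nu(X,k)$ be the number of permutations of the first class, of size $k$, that can be produced by friendly swaps while every other person ends where they began. This number does not depend on the configuration.

\begin{theorem}\label{thm_cut}
In case (2) of Theorem~\ref{thm_main}, $\nu(X,k)=\prod_{M\in\B_\ell(X)}\nu(M,|M|-\ell)$.
\end{theorem}

\begin{theorem}\label{thm_weight}
In case (2) of Theorem~\ref{thm_main}, if $X$ has no $\ell$-bridge, then $\nu(X,k)=k!/w_\ell(X)$.
\end{theorem}

The graph in Theorem~\ref{thm_weight} may still have many $k$-bridges. For the graphs in Zhu's question, our formula reads as follows.

\begin{corollary}\label{cor_question}
Let $k_1\le\dots\le k_t$ have sum $n$, let $h=n-k_t\ge2$, and let $m$ be the number of classes of size $k_t$. Let $X$ be a connected $n$-vertex graph, not a cycle, and non-bipartite if $t=2$. Suppose its longest bridge has $h$ vertices. Then $c(X,K_{k_1,\dots,k_t})=\mu_h(X)^m$ unless $t=m=2$. If $t=m=2$, then $X$ has exactly two $h$-blocks $M,M'$, and
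\[
c(X,K_{h,h})=\binom{h}{|M|-h}^2w_h(M)\,w_h(M').
\]
\end{corollary}

Call $(X,k)$ \emph{sporadic} if $k=\lfloor |X|/2\rfloor$ and $X$ is one of
\[
\Sp(1,2,2),\quad \Sp(2,2,2),\quad \Sp(2,2,3),\quad W_7,\quad W_8,\quad W_8',\quad \Theta .
\]

\begin{corollary}\label{cor_two}
In case (2) of Theorem~\ref{thm_main}, suppose $X$ is bipartite. Then $c(X,K_{k,\ell})=2$ if and only if $X$ has no $k$-bridge and $(X,k)$ is not sporadic. Each sporadic pair gives six components.
\end{corollary}

The two-component theorem in the arXiv version of \cite{Zhu} lists only the three spiders, so it needs the other four graphs as well. (The group generated by $\alpha$ and $\beta$ in Section~4 of that paper has index $6$, rather than $2$, when the class sizes are $3$ and $4$.) The sporadic pairs are transitive, so they lie within the scope of \cite{FNS}, and we claim no novelty for them.

Finally, we allow friendships inside the classes. The \emph{join} $Y_1\vee\dots\vee Y_t$ is obtained from the disjoint union of the $Y_i$ by adding all edges between different $Y_i$. For a graph $Y'$ on $n-h$ vertices, define a graph $D(X,Y')$ as follows. Its vertices are the partitions $(P_B)_{B\in\B_h(X)}$ of $V(Y')$ with $|P_B|=|B|-h$. An edge interchanges $u\in P_B$ and $v\in P_{B'}$, where $uv\in E(Y')$ and the distinct blocks $B,B'$ have $h$ vertices in common. This is a friends-and-strangers graph with multiplicities in the sense of Milojevi\'c \cite{Mil}.

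\begin{theorem}\label{thm_join}
Let $X$ be a connected $n$-vertex graph that is not a cycle. Let $Y=Y_1\vee\dots\vee Y_t$ have $n$ vertices, where $1\le|Y_1|\le\dots\le|Y_t|\le n-2$.
\begin{enumerate}
\item If $t>2$, then $c(X,Y)$ is the product of the numbers of components of the graphs $D(X,Y_i)$.
\item If $t=2$, then $\FS(X,Y)$ is connected if and only if $D(X,Y_1)$ and $D(X,Y_2)$ are connected and neither of the following holds:
\begin{enumerate}
\item $X$ and $Y$ are both bipartite;
\item $(X,|Y_1|)$ is sporadic, and $Y_1,Y_2$ have maximum degree at most $1$.
\end{enumerate}
\end{enumerate}
\end{theorem}

Section~\ref{sec_prelim} sets up the groups and the blocks. It also states the theorem of \cite{KMS}, which is the only result about puzzles that our proofs assume. Section~\ref{sec_multi} proves case (1) of Theorem~\ref{thm_main}. Sections~\ref{sec_cut} and~\ref{sec_weight} prove Theorems~\ref{thm_cut} and~\ref{thm_weight}, from which we deduce case (2) and the corollaries. Section~\ref{sec_join} treats joins, and Section~\ref{sec_conclusion} describes what remains open.

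\section{Preliminaries}\label{sec_prelim}
From now on $X$ is connected and has $n$ vertices. Let $K$ be a complete multipartite graph on $n$ people, with classes $S_1,\dots,S_t$ of sizes $k_1,\dots,k_t$, in no particular order. We write $\sigma\sim\sigma'$ if the two configurations lie in one component of $\FS(X,K)$. The \emph{pattern} of a configuration records the class of the person at each vertex.

As in \cite{Wilson}, we count components through a group. The group $G=\prod_i\Sym(S_i)$ acts on $\FS(X,K)$ by the automorphisms $\sigma\mapsto g\sigma$. Put
\[
H(\sigma)=\{g\in G: g\sigma\sim\sigma\}.
\]

\begin{lemma}\label{lem_group}
Let $\sigma$ be a configuration.
\begin{enumerate}
\item Every pattern occurs in the component of $\sigma$.
\item $H(\sigma)$ is a subgroup that depends only on the component of $\sigma$. The subgroups arising from different components are conjugate, and $c(X,K)=[G:H(\sigma)]$.
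\item If $Z$ is a connected subgraph of $X$ and $\sigma'\sim\sigma$, then $H(\sigma'|_Z)\le H(\sigma)$. Here $H(\sigma'|_Z)$ is formed using only $Z$ and the people on it.
\end{enumerate}
\end{lemma}
\begin{proof}
The transpositions along edges of $X$ generate $\Sym(V(X))$. Those that would interchange two people of one class can be skipped without affecting the pattern. This proves (1). Hence $G$ acts transitively on the components, and $H(\sigma)$ is the stabilizer of the component of $\sigma$, which gives (2). Part (3) holds because swaps in $Z$ are swaps in $X$.
\end{proof}

To find elements of $H(\sigma)$, we may therefore \emph{fill} a subgraph with any pattern that uses at most $k_i$ people of each class $S_i$, and then work inside that subgraph. Our basic move takes place on a \emph{claw}, that is, a subgraph $K_{1,3}$, not necessarily induced. It is the smallest case of the snake tongue move of \cite{BK,Zhu}.

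\begin{lemma}\label{lem_claw}
Suppose that in $\sigma$ a claw carries $u,u'\in S_i$ and $v,v'\notin S_i$. If $v,v'$ are in the same class, then $(u\;u')(v\;v')\in H(\sigma)$. Otherwise $(u\;u')\in H(\sigma)$.
\end{lemma}
\begin{proof}
After at most one swap, and up to renaming, $v$ is at the center. Listing the center first, perform the swaps
\begin{align*}
(v;u,v',u')&\to(u;v,v',u')\to(v';v,u,u')\to(u';v,u,v')\\
&\to(v;u',u,v')\to(u;u',v,v')\to(v';u',v,u).
\end{align*}
If $v$ and $v'$ are in different classes, finish by swapping them.
\end{proof}

An $h$-bridge $Q=v_1\cdots v_h$ splits the other vertices into two nonempty \emph{sides} $L$ and $R$. Every edge leaving $L$ ends at $v_1$, and every edge leaving $R$ ends at $v_h$. Put $X_L=X[L\cup Q]$ and $X_R=X[Q\cup R]$. These graphs are connected, and each has a leaf.

\begin{lemma}\label{lem_blocks}
Let $2\le h<n$. Every $h$-block has more than $h$ vertices. For each $h$-bridge, $\B_h(X)$ is the disjoint union of $\B_h(X_L)$ and $\B_h(X_R)$. Consequently $\sum_{B\in\B_h(X)}(|B|-h)=n-h$, and no $h$-block is a cycle unless $X$ is.
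\end{lemma}
\begin{proof}
A graph on at most $h+1$ vertices has no $h$-bridge, which gives the first claim. A connected subgraph meeting both $L$ and $R$ has $Q$ as an $h$-bridge. So every connected subgraph without an $h$-bridge lies in $X_L$ or $X_R$, and it cannot lie in both if it has more than $h$ vertices. This gives the second claim. The rest follows by induction on $n$.
\end{proof}

Call an $h$-block \emph{large} if it has at least $h+2$ vertices. If $X$ is not a cycle, a large block is neither a path nor a cycle, so it contains a claw.

A \emph{placement} puts $n-h$ labeled pebbles on distinct vertices, leaving $h$ \emph{blanks}. A \emph{slide} moves a pebble to an adjacent blank. Two placements are \emph{equivalent} if slides lead from one to the other. As in Lemma~\ref{lem_group}(1), the blanks can be brought to any $h$ vertices.

\begin{theorem}[\cite{KMS}; for proofs see \cite{Mil,BK}]\label{thm_kms}
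Let $2\le h<n$. If the connected graph $X$ is not a cycle and has no $h$-bridge, then all placements of $n-h$ given pebbles are equivalent.
\end{theorem}

The following extension is also known in substance \cite{KMS,NS1,NS2,BK}. We prove it in the form that we need.

\begin{proposition}\label{prop_pebbles}
Suppose $X$ is not a cycle, and let $f$ be a placement with $h$ blanks, where $2\le h<n$. For $B\in\B_h(X)$, slide until all blanks are in $B$, and let $P_B(f)$ be the set of pebbles then on $B$.
\begin{enumerate}
\item The sets $P_B(f)$ are well defined and partition the pebbles. In $f$, every pebble of $P_B(f)$ stands on $B$.
\item Placements $f,f'$ are equivalent if and only if $P_B(f)=P_B(f')$ for all $B$.
\end{enumerate}
\end{proposition}
\begin{proof}
We induct on $n$. By Theorem~\ref{thm_kms}, we may assume there is an $h$-bridge $Q$, with sides $L,R$. There are $|L|+|R|$ pebbles. List those on $L$ in any order, then those on $Q$ in order, then those on $R$ in any order. Call the first $|L|$ pebbles \emph{left} and the others \emph{right}. All pebbles on $L$ are left and all on $R$ are right, so the choice of orders is irrelevant. For a suitable choice, a given slide does not change the list. Hence slides preserve the set of left pebbles.

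The left pebbles form a placement $f_L$ on $X_L$ with $h$ blanks, and the right pebbles form a placement $f_R$ on $X_R$ with $h$ blanks. If $f,f'$ are equivalent, then so are $f_L,f'_L$, and so are $f_R,f'_R$. The converse also holds: bring the blanks of $f$ and of $f'$ to $Q$, then perform the required slides in $X_L$, followed by those in $X_R$.

If all blanks lie in a block $B\subseteq X_L$, then $R$ is full and all pebbles on $X_L$ are left. Thus $P_B(f)$ is well defined and equals $P_B(f_L)$. The same holds on the right, and both claims follow by induction.
\end{proof}

Suppose $X$ is not a cycle and $h=n-k_i\ge2$. A configuration $\sigma$ gives a placement if we regard the people of $S_i$ as pebbles and everyone else as blanks. Write $(P^i_B(\sigma))_{B\in\B_h(X)}$ for the resulting partition of $S_i$. It is constant on components of $\FS(X,K)$, and $P^i_B(g\sigma)=gP^i_B(\sigma)$. Put
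\[
\Gamma_i(\sigma)=\prod_{B\in\B_h(X)}\Sym(P^i_B(\sigma)).
\]
This group has index $\mu_h(X)$ in $\Sym(S_i)$.

\begin{lemma}\label{lem_projection}
Under these assumptions, the projection of $H(\sigma)$ to $\Sym(S_i)$ is $\Gamma_i(\sigma)$. In particular, $H(\sigma)\cap\Sym(S_i)$ is normal in $\Gamma_i(\sigma)$.
\end{lemma}
\begin{proof}
The projection lies in $\Gamma_i(\sigma)$ because the partition is constant on components. Conversely, by Proposition~\ref{prop_pebbles}, any $\gamma\in\Gamma_i(\sigma)$ is realized on $S_i$ by slides, and slides are friendly swaps. It remains to restore the pattern of the other people. Gather them on a connected subgraph by slides, rearrange them there using Lemma~\ref{lem_group}(1), and reverse the slides. This returns each person of $S_i$ to their place, and it can give the others any desired pattern.
\end{proof}

\section{Components of $\FS(X,K_{k_1,\dots,k_t})$ where $t>2$}\label{sec_multi}
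With at least three classes, the partitions just defined are the only invariants.

\begin{theorem}\label{thm_multi}
Suppose $t>2$ and $X$ is not a cycle. Then $H(\sigma)=\prod_i\Gamma_i(\sigma)$. Moreover, $\sigma\sim\sigma'$ if and only if $P^i_B(\sigma)=P^i_B(\sigma')$ for all $i$ and $B$.
\end{theorem}
\begin{proof}
Fix $i$ and a large $(n-k_i)$-block $B$. Fill $B$ so that it holds everyone outside $S_i$, and so that some claw in $B$ holds two people of $S_i$ and one person from each of two other classes. The two people of $S_i$ belong to $P^i_B(\sigma)$, and their transposition is in $H(\sigma)$ by Lemma~\ref{lem_claw}. By the normality in Lemma~\ref{lem_projection}, $H(\sigma)$ contains $\Sym(P^i_B(\sigma))$. Blocks that are not large contribute trivial factors. Hence $H(\sigma)\ge\prod_i\Gamma_i(\sigma)$, and Lemma~\ref{lem_projection} gives equality.

For the last claim, write $\sigma'\sim g\sigma$ with $g\in G$. The partitions agree exactly when $g\in\prod_i\Gamma_i(\sigma)=H(\sigma)$.
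\end{proof}

Case (1) of Theorem~\ref{thm_main} now follows from Lemma~\ref{lem_group}(2).

\section{Components of $\FS(X,K_{k,\ell})$ where $X$ has a long bridge}\label{sec_cut}
In this section and the next there are two classes $S$ and $T$, of sizes $k$ and $\ell$. Put $N(\sigma)=H(\sigma)\cap\Sym(S)$, so that $\nu(X,k)=|N(\sigma)|$. For a connected subgraph $Z$, Lemma~\ref{lem_group} gives
\begin{equation}\label{eq_monotone}
\nu(Z,a)\le\nu(X,k)\qquad\text{if } a\le k \text{ and } |Z|-a\le\ell .
\end{equation}
The next lemma gives inequalities in the other direction. It does not assume $k\le\ell$.

\begin{lemma}\label{lem_truncate}
Let $V(X)=L\sqcup Q\sqcup R$, where $Q=v_1\cdots v_q$ is an induced path, every edge leaving $L$ ends at $v_1$, and every edge leaving $R$ ends at $v_q$. We allow $R=\emptyset$. Let $a,b$ be integers with
\[
\min(k,|L|)\le a\le k-|R|,\qquad \min(\ell,|L|)\le b\le\ell-|R|,
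\]
and suppose $m=a+b-|L|\ge1$. Put $Z=X[L\cup\{v_1,\dots,v_m\}]$. Given $\sigma$, list the people in the order $L,v_1,\dots,v_q,R$, and let $A$ consist of the first $a$ people of $S$. Then $N(\sigma)$ preserves $A$ and induces at most $\nu(Z,a)$ permutations of it.
\end{lemma}
\begin{proof}
Note that $m\le q$. Call the first $a$ people of $S$ and the first $b$ people of $T$ \emph{active}. By the inequalities, everyone on $L$ is active and nobody on $R$ is, so the orders chosen within $L$ and $R$ do not matter. For a suitable choice of these orders, a given friendly swap interchanges two consecutive entries of the list, and they belong to different classes. Hence the set of active people is constant on each component.

Define a configuration $\bar\sigma$ on $Z$ by keeping $\sigma$ on $L$ and putting the $m$ active people of $Q$ on $v_1,\dots,v_m$ in their existing order. A swap in $\sigma$ that involves a vertex of $L$ involves two active people, since each of them is on $L$ before or after it. It induces the same swap in $\bar\sigma$. Likewise, a swap involving a vertex of $R$ involves no active person, and it leaves $\bar\sigma$ unchanged. A swap within $Q$ induces a friendly swap in $\bar\sigma$ if both people are active, and has no effect otherwise. Therefore $\sigma\sim\sigma'$ implies $\bar\sigma\sim\bar\sigma'$.

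Now let $g\in N(\sigma)$. The active set of $g\sigma$ is the image under $g$ of the active set of $\sigma$, so $g$ preserves this set. Also $g\bar\sigma=\overline{g\sigma}\sim\bar\sigma$. Thus $g|_A\in N(\bar\sigma)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_cut}]
Let $Q$ be an $\ell$-bridge with sides $L,R$, so that $|L|+|R|=k\le\ell$. By Lemma~\ref{lem_blocks} and induction, it suffices to show that
\[
\nu(X,k)=\nu(X_L,|L|)\,\nu(X_R,|R|).
\]
Choose $\sigma$ with $T$ on $Q$. The subgroups $N(\sigma|_{X_L})$ and $N(\sigma|_{X_R})$ of $N(\sigma)$ have disjoint supports, so the left side is at least the right side.

For the reverse inequality, apply Lemma~\ref{lem_truncate} with $a=b=|L|$. Then $A=\sigma(L)$ and $Z\subseteq X_L$. By \eqref{eq_monotone}, $N(\sigma)$ induces at most $\nu(X_L,|L|)$ permutations of $\sigma(L)$. By symmetry it induces at most $\nu(X_R,|R|)$ permutations of $\sigma(R)$. These two sets partition $S$.
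\end{proof}

The same lemma lets us shorten the legs of a spider.

\begin{lemma}\label{lem_trim}
If $X$ is a spider and $z$ is the end of a leg with at least $k$ edges, then $\nu(X,k)\le\nu(X-z,k)$.
\end{lemma}
\begin{proof}
Let $Q$ be this leg, starting at the center. Let $L$ be the rest of $X$, and let $R=\emptyset$. Then $|L|\le\ell-1$, so Lemma~\ref{lem_truncate} applies with $a=k$ and $b=\ell-1$. It gives $A=S$ and $Z=X-z$.
\end{proof}

\section{The proof of Theorem~\ref{thm_weight}}\label{sec_weight}
We use the standard fact that a proper nontrivial normal subgroup of a finite symmetric group is the alternating group or, on four points, the Klein group $V_4$. The group $V_4$ is the kernel of the action on the three \emph{pairings}, that is, the partitions of the four points into two pairs. We begin with an invariant that accounts for all of the exceptional graphs.

\begin{lemma}\label{lem_theta}
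If $X=\Theta$ and $k=\ell=4$, then $N(\sigma)\le V_4$.
\end{lemma}
\begin{proof}
Read a configuration $\sigma$ along the path $1,\dots,8$ of Figure~\ref{fig_theta}. Let $s_1,\dots,s_4$ and $t_1,\dots,t_4$ be the people of $S$ and of $T$ in order of appearance. For $j\in\{2,3,4\}$, let $p_j$ be the pairing of $S$ containing $\{s_1,s_j\}$, and let $q_j$ be the pairing of $T$ containing $\{t_1,t_j\}$. Define a bijection from the pairings of $S$ to those of $T$ by
\[
\Phi_\sigma:\quad p_2\mapsto q_3,\qquad p_3\mapsto q_2,\qquad p_4\mapsto q_4 .
\]
We claim that friendly swaps do not change $\Phi_\sigma$.

A swap along the path changes neither order. Consider a swap across $\{3,8\}$. Reversing it if necessary, we may assume that vertex $3$ initially holds some $s_i$, where $i\le3$, and that vertex $8$ holds $t_4$. The new orders and pairings are as follows.
\[
\begin{array}{c|c|c|c|c}
i&\text{order of }S&\text{order of }T&(p_2',p_3',p_4')&(q_3',q_2',q_4')\\ \hline
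1&s_2s_3s_4s_1&t_1t_2t_4t_3&(p_4,p_3,p_2)&(q_4,q_2,q_3)\\
2&s_1s_3s_4s_2&t_1t_4t_2t_3&(p_3,p_4,p_2)&(q_2,q_4,q_3)\\
3&s_1s_2s_4s_3&t_4t_1t_2t_3&(p_2,p_4,p_3)&(q_3,q_4,q_2)
\end{array}
\]
In each row, the last two columns define the same bijection as before. The reflection $j\mapsto9-j$ interchanges the two chords. It reverses both orders, which fixes every $p_j$ and $q_j$. So swaps across $\{1,6\}$ also preserve $\Phi_\sigma$, and the claim holds.

For $g\in N(\sigma)$ we obtain $\Phi_\sigma=\Phi_{g\sigma}=\Phi_\sigma\circ g^{-1}$. Hence $g$ fixes all three pairings of $S$.
\end{proof}

\begin{proposition}\label{prop_exceptional}
If $X$ is $\ell$-exceptional, then $\nu(X,k)=k!/6$.
\end{proposition}
\begin{proof}
If $X$ is a spider, apply Lemma~\ref{lem_trim} until every leg has fewer than $k$ edges, and call the result $Z$. It is a subgraph of $\Sp(2,2,2)$ if $k=3$, and it is $\Sp(2,2,3)$ if $k=4$. If $X$ is not a spider, put $Z=X$. In all cases $Z\subseteq\Theta$, $|Z|-k\le4$, and $\nu(X,k)\le\nu(Z,k)$.

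By Lemmas~\ref{lem_group}(3) and~\ref{lem_theta}, $\nu(Z,k)$ is the order of a subgroup of $V_4$. If $k=3$, this subgroup fixes a point, so it is trivial and we are done. If $k=4$, we have $\nu(X,4)\le4$. In this case $X$ contains $\Sp(2,2,2)$ or $W_7$, and neither of these has a $3$-bridge. Fill this subgraph with four people of $S$ and three of $T$. Its group projects onto $\Sym(S)$ by Lemma~\ref{lem_projection}, so the kernel of the other projection has order at least $4!/3!=4$. Hence $\nu(X,4)=4$.
\end{proof}

Next we describe $H=H(\sigma)$ by Goursat's lemma. Suppose that $2\le k\le\ell$ and that $X$ is not a cycle. Write $(S_M)_{M\in\B_\ell(X)}$ and $(T_B)_{B\in\B_k(X)}$ for the partitions of $S$ and $T$ given by $\sigma$. By Lemma~\ref{lem_projection}, the projections of $H$ are $\Gamma_S=\prod_M\Sym(S_M)$ and $\Gamma_T=\prod_B\Sym(T_B)$. Put $N=N(\sigma)$ and $F=\Gamma_S/N$. Setting $\varphi(\gamma)=gN$ for $(g,\gamma)\in H$ defines a surjective homomorphism $\varphi:\Gamma_T\to F$ with kernel $H\cap\Sym(T)$, and
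\begin{equation}\label{eq_goursat}
H=\{(g,\gamma)\in\Gamma_S\times\Gamma_T: gN=\varphi(\gamma)\}.
\end{equation}

Until Theorem~\ref{thm_weight} is proved, we also assume that $X$ has no $\ell$-bridge. Then $\Gamma_S=\Sym(S)$, so $N$ is normal in $\Sym(S)$.

\begin{lemma}\label{lem_phi}
Let $B$ be a large $k$-block. Then $\varphi$ maps each transposition of $T_B$ to the coset of a transposition, and $\varphi(\Sym(T_B))=F$. Consequently, if $H$ contains a $3$-cycle, then $|F|\le2$.
\end{lemma}
\begin{proof}
Fill $B$ so that it holds all of $S$ and some claw in it holds two people of each class. Lemma~\ref{lem_claw} gives the first claim for one transposition of $T_B$, and conjugation gives it for the others. Thus $\varphi(\Sym(T_B))$ is a normal subgroup of $F$ containing the coset of a transposition, so it is $F$.

If $H$ contains a $3$-cycle on $S$, then $N\ge\Alt(S)$. If $H$ contains a $3$-cycle on $T$, then this cycle lies in $\Sym(T_B)\cap\ker\varphi$ for some large $B$. Hence $\Alt(T_B)\le\ker\varphi$. Either way $|F|\le2$.
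\end{proof}

\begin{lemma}\label{lem_parity}
If $X$ is bipartite, then $N\le\Alt(S)$. Otherwise $N=\Sym(S)$.
\end{lemma}
\begin{proof}
The first claim is the usual parity obstruction \cite{DK}. Each swap changes by one the number of people of $S$ on a fixed side of the bipartition. So a sequence of swaps that restores the pattern has even length.

Now let $X$ contain a cycle of odd length $r$. Fill it, in cyclic order, with $s_1,\dots,s_j\in S$ and $t_1,\dots,t_{r-j}\in T$, for some $0<j<r$. Move $s_j$ forward past $t_1,\dots,t_{r-j}$, and then move $t_1$ backward past $s_{j-1},\dots,s_1,s_j$. These $r$ swaps restore the pattern, so $H$ contains an odd permutation.

If $N\le\Alt(S)$, then the sign is defined on $F$, and Lemma~\ref{lem_phi} gives $\sgn\varphi(\gamma)=\sgn\gamma$ for all $\gamma\in\Gamma_T$. By \eqref{eq_goursat}, every element of $H$ would then be even. So the normal subgroup $N$ is not contained in $\Alt(S)$, and it must be $\Sym(S)$.
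\end{proof}

It remains to find $3$-cycles. Following \cite{Zhu}, a \emph{dog bone} is a path $v_1\cdots v_m$, with $m\ge2$, together with two new leaves at each end.

\begin{lemma}\label{lem_three_cycles}
Suppose $k\ge3$. Then $H$ contains a $3$-cycle if $X$ has any of the following subgraphs:
\begin{enumerate}
\item a connected graph $Z$ that is not a cycle, has no $2$-bridge, and satisfies $5\le|Z|\le\ell+2$;
\item a dog bone with $m\le\ell-1$;
\item the spider $\Sp(1,3,3)$, provided that $k\ge4$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Fill $Z$ with two people of $S$ and a set $T'\subseteq T$, so that $|T'|\ge3$. One projection of its group is abelian, and the other is $\Sym(T')$ by Lemma~\ref{lem_projection}. The commutator subgroup is therefore $\Alt(T')$.

(2) Below, the $s_i$ belong to $S$ and the $t_i$ to $T$. Put $s_1,t_1$ on the leaves at $v_1$, put $s_2,t_2$ on the leaves at $v_m$, and put $s_0$ on $v_1$. Fill $v_2,\dots,v_m$ from $T$, with $t_0$ on $v_m$. This uses $m+1\le\ell$ people of $T$.

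If $s_0$ walks to $v_m$, then the claw at $v_m$ shows that $(s_0\;s_2)(t_0\;t_2)\in H$. Alternatively, first swap $s_0$ with $t_1$ and then $t_1$ with $s_1$. This puts $s_1$ on $v_1$, and the same argument gives $(s_1\;s_2)(t_0\;t_2)\in H$. The product of these two elements is a $3$-cycle.

(3) This spider is a path on seven vertices with a leaf attached to the middle one. Put $s_0$ on that leaf and fill the path with $s_1s_2s_3t_1t_2t_3t_4$. The claw gives $(s_0\;s_3)(t_1\;t_2)\in H$. Swaps along the path lead to $t_1t_2t_3t_4s_1s_2s_3$, where the claw gives $(s_0\;s_1)(t_3\;t_4)\in H$. The square of the product of these elements is a $3$-cycle.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_weight}]
We must show that $|F|=w_\ell(X)$. By Lemma~\ref{lem_parity} and Proposition~\ref{prop_exceptional}, it is enough to show that a bipartite $X$ with $|F|>2$ is $\ell$-exceptional. For such an $X$ we have $k\ge3$, and $H$ has no $3$-cycle by Lemma~\ref{lem_phi}. So $X$ has none of the subgraphs in Lemma~\ref{lem_three_cycles}. Taking $Z=K_{1,4}$ shows that all degrees are at most $3$.

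\textbf{Case I: $X$ is a tree.} It is not a path, since $n\ge\ell+2$ and there is no $\ell$-bridge. If it had two vertices of degree $3$, then a closest such pair would be joined by a bridge. That bridge has at most $\ell-1$ vertices, so it gives a forbidden dog bone. Hence $X=\Sp(p,q,r)$ with $p\le q\le r\le\ell-1$.

If $k=3$, then $X$ is $\ell$-exceptional. If $k\ge4$, then $q\le2$ by Lemma~\ref{lem_three_cycles}(3), so $k+\ell=1+p+q+r\le\ell+4$. Equality must hold. Thus $k=4$ and $X=\Sp(2,2,\ell-1)$.

\textbf{Case II: $X$ contains a cycle.} Let $C$ be a shortest cycle, of even length $r\ge4$. It is induced and $X\ne C$, so we can add a pendant edge to it. The resulting graph $Z$, the stopwatch of \cite{BK,Zhu}, has no $2$-bridge. By Lemma~\ref{lem_three_cycles}(1), the number $a=r+1-\ell$ is at least $3$. Also $a\le k\le\ell$, and $a\neq\ell$ because $a+\ell$ is odd.

Fill $Z$ with all of $T$ and $a$ people of $S$. By Lemma~\ref{lem_projection}, its group projects onto $\Sym(T)$, so it meets $\Sym(T)$ in a normal subgroup of order at least $\ell!/a!>1$. This subgroup has no $3$-cycle. Hence $\ell=4$, $a=3$, and $r=6$.

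Thus $X$ has girth $6$, and one or two vertices lie outside the hexagon $C$. Each of them has at most one neighbor on $C$. If just one vertex outside $C$ has a neighbor on $C$, then $X$ is $W_7$ or $W_8$. Otherwise two do, and their neighbors on $C$ are distinct by the degree bound. If these neighbors were at distance $1$ or $2$ on $C$, there would be a dog bone with $m\le3=\ell-1$. So they are opposite, and $X$ is $W_8'$ or $\Theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Case (1) was proved in Section~\ref{sec_multi}. In case (2) we have $|H|=|N||\Gamma_T|$, so
\[
c(X,K_{k,\ell})=\frac{k!\,\ell!}{|H|}=\mu_k(X)\,\frac{k!}{\nu(X,k)}.
\]
For an $\ell$-block $M$ with $\ell+a$ vertices, $\nu(M,a)=a!/w_\ell(M)$. This is trivial if $a=1$, and it is Theorem~\ref{thm_weight} if $2\le a\le\ell$. Theorem~\ref{thm_cut} now gives $k!/\nu(X,k)=\mu_\ell(X)\prod_Mw_\ell(M)$.
\end{proof}

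The next lemma shows that at most two of the factors $w_\ell(M)$ differ from $1$.

\begin{lemma}\label{lem_two_blocks}
Suppose $h\ge2$, $n\le2h$, and the longest bridge of $X$ has $q\ge h$ vertices. Then $X$ has $q-h+2$ $h$-blocks, and at most two of them are large.
\end{lemma}
\begin{proof}
Let $Q=v_1\cdots v_q$ be a longest bridge, with sides $L,R$. By maximality, a bridge that shares an edge with $Q$ lies in $Q$. Any other $h$-bridge would lie in, say, $L\cup\{v_1\}$. This set has at most $h$ vertices, so the bridge would be the whole graph induced on it, and one of its ends would be a leaf of $X$. Hence all $h$-bridges lie in $Q$. By Lemma~\ref{lem_blocks}, the $h$-blocks are $X[L\cup\{v_1,\dots,v_h\}]$, its counterpart at the other end, and the $q-h$ subpaths of $Q$ on $h+1$ vertices.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor_question} and~\ref{cor_two}]
In Corollary~\ref{cor_question}, $\mu_{n-k_i}(X)=1$ whenever $k_i<k_t$. This settles $t>2$. If $t=2$ and $k_1<k_2$, then also the only $k_2$-block is the non-bipartite graph $X$, whose weight is $1$. If $t=2$ and $k_1=k_2$, apply Lemma~\ref{lem_two_blocks} with $q=h$.

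In Corollary~\ref{cor_two}, $\mu_\ell(X)\prod_Mw_\ell(M)\ge2$, whether or not $X$ has an $\ell$-bridge. So a $k$-bridge forces at least four components. If there is no $k$-bridge, the number of components is $w_\ell(X)$. By Definition~\ref{def_weight}, the $\ell$-exceptional graphs with no $k$-bridge are exactly those in the sporadic pairs.
\end{proof}

\section{Components of $\FS(X,Y)$ where $Y$ is a join}\label{sec_join}
To prove Theorem~\ref{thm_join}, we need to know when two people of one class can meet. Related questions about pebbles are studied in \cite{NS1}.

\begin{lemma}\label{lem_contact}
In the setting of Proposition~\ref{prop_pebbles}, distinct pebbles $u\in P_B(f)$ and $v\in P_{B'}(f)$ can be slid onto adjacent vertices if and only if $B=B'$ or the two blocks have $h$ vertices in common.
\end{lemma}
\begin{proof}
We follow the induction in Proposition~\ref{prop_pebbles}. If there is no $h$-bridge, use Theorem~\ref{thm_kms}. Otherwise cut at $Q=v_1\cdots v_h$, and assume that the blanks of $f$ are on $Q$. Slides of $f_L$ can then be performed in $X$, and slides of $f$ restrict to slides of $f_L$. So if both blocks lie in $X_L$, or both in $X_R$, the claim follows by induction.

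Now let $B\subseteq X_L$ and $B'\subseteq X_R$. They have $h$ vertices in common exactly when both contain $Q$. If they do, apply Theorem~\ref{thm_kms} in $B$ to put $u$ next to $v_1$, ending with $Q$ blank. In the same way put $v$ next to $v_h$, and then slide $u$ along $Q$.

Conversely, suppose the left pebble $u$ and the right pebble $v$ are adjacent in a placement $f'$ equivalent to $f$. Either $u$ is the last left pebble on $Q$, or $u$ is next to $v_1$ and $Q$ holds no left pebble. In both cases $u$ can slide to $v_h$ in $f'_L$. By Proposition~\ref{prop_pebbles}, $v_h\in B$. Since $B$ is a connected subgraph of $X_L$ with more than $h$ vertices, it contains $Q$. By symmetry, so does $B'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_join}]
Let $K\subseteq Y$ be the complete multipartite graph with classes $S_i=V(Y_i)$. The symbols $\sim$ and $H$ continue to refer to $K$. Let $D$ be the Cartesian product of the graphs $D(X,Y_i)$. Send each configuration $\sigma$ to its tuple of partitions $\pi(\sigma)\in V(D)$. The map $\pi$ is onto, because $G$ acts transitively on $V(D)$.

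A swap between different classes preserves $\pi$. A swap of friends $u,v\in S_i$ replaces $\sigma$ by $(u\;v)\sigma$. By Lemma~\ref{lem_contact}, it either preserves $\pi(\sigma)$ or moves it along an edge of $D$. The same lemma shows that every edge of $D$ at $\pi(\sigma)$ is realized by such a swap from some $\sigma'\sim\sigma$. Thus walks in $\FS(X,Y)$ project to $D$, and walks in $D$ lift from any starting configuration. If $t>2$, the fibers of $\pi$ are connected by Theorem~\ref{thm_multi}. This proves (1).

Let $t=2$, and use the notation of \eqref{eq_goursat}, with $S=V(Y_1)$ and $T=V(Y_2)$. By the above, $\FS(X,Y)$ is connected if and only if $D$ is connected and some fiber of $\pi$ lies within one component.

Fix $\sigma$. Let $\Lambda=\Lambda_S\times\Lambda_T\le\Gamma_S\times\Gamma_T$ be generated by the transpositions of friends who lie in a common part $S_M$ or $T_B$. By Lemma~\ref{lem_contact}, every $\sigma'$ in the fiber of $\sigma$ is joined in $\FS(X,Y)$ to $\lambda\sigma'$ for all $\lambda\in\Lambda$. So this fiber lies in one component if $\Lambda H=\Gamma_S\times\Gamma_T$. By \eqref{eq_goursat}, the map $(g,\gamma)\mapsto gN\cdot\varphi(\gamma)^{-1}$ identifies the left cosets of $H$ in $\Gamma_S\times\Gamma_T$ with $F$. The condition therefore becomes
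\begin{equation}\label{eq_product}
\overline{\Lambda}_S\,\varphi(\Lambda_T)=F,
\end{equation}
where $\overline{\Lambda}_S$ is the image of $\Lambda_S$ in $F$.

\textbf{Case I: $X$ has no $k$-bridge.} Then $D$ is a single vertex and $|F|=w_\ell(X)$. Every swap within a class is multiplication by an element of $\Lambda$, so \eqref{eq_product} is also necessary for connectedness. If $|F|=1$, it holds. If $|F|=2$, then by Lemma~\ref{lem_phi} it holds exactly when $Y_1$ or $Y_2$ has an edge, that is, when $Y$ is not bipartite.

If $|F|=6$, then $(X,k)$ is sporadic, $F$ is a symmetric group on three points, and $H$ has no $3$-cycle. If some $Y_i$ contains a path on three vertices, then the symmetric group on these vertices lies in $\Lambda$ and maps injectively to $F$. So \eqref{eq_product} holds. Otherwise both factors in \eqref{eq_product} are generated by commuting involutions. Each then has order at most $2$, and \eqref{eq_product} fails.

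\textbf{Case II: $X$ has a $k$-bridge.} We may assume that $D$ is connected. Then $Y_2$ is connected. Indeed, for a component $U$ of $Y_2$, the numbers $|P_B\cap U|$ are constant along edges of $D(X,Y_2)$. As there are at least two $k$-blocks, these numbers are not the same for all partitions unless $U=T$. In the same way, $Y_1$ is connected if $X$ has an $\ell$-bridge. In particular, neither (a) nor (b) holds, and we must find $\sigma$ satisfying \eqref{eq_product}.

Filling an $\ell$-block $M$ so that it holds all of $T$ shows that $|N\cap\Sym(S_M)|\ge\nu(M,|M|-\ell)$. By Theorem~\ref{thm_cut}, equality holds for all $M$, and $N$ is the product of these intersections. So $F=\prod_MF_M$, where $F_M$ is a quotient of $\Sym(S_M)$ of order $w_\ell(M)$. By Lemma~\ref{lem_two_blocks}, at most two of the $F_M$ are nontrivial. If none is, we are done.

Let $F_M$ be nontrivial. The images of the groups $\Sym(T_B)$ in $F_M$ are normal subgroups that together generate it. Since $F_M$ has a unique maximal normal subgroup, some $\Sym(T_B)$ maps onto $F_M$. Replace $\sigma$ by a suitable $g\sigma$, so that $T_B$ induces a connected subgraph of $Y_2$. Then $\Lambda_T\ge\Sym(T_B)$, and $\varphi(\Lambda_T)$ projects onto $F_M$. If there is a second nontrivial factor $F_{M'}$, then $Y_1$ is connected, so we can also arrange that $S_{M'}$ induces a connected subgraph of $Y_1$. Then $\overline{\Lambda}_S\ge F_{M'}$. In both situations \eqref{eq_product} holds.
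\end{proof}

\section{Concluding remarks and future directions}\label{sec_conclusion}
Suppose that each $Y_i$ in Theorem~\ref{thm_join} is disconnected or a single vertex. Every biconnected cograph on at least three vertices has such a decomposition. The argument in Case II above then shows that the graphs $D(X,Y_i)$ are all connected exactly when $X$ has no $(n-|Y_t|)$-bridge. So for these graphs, bridges, parity, and the sporadic pairs are the only obstructions to connectedness.

One might hope for the same statement for all joins, with $n-|Y_t|$ replaced by the vertex connectivity of $Y$. This is false. Let $Y=K_1\vee K_1\vee P_8$, where $P_8$ is the path $1,\dots,8$. It is $3$-connected and non-bipartite. Let $X$ be the ten-vertex tree obtained from a path on four vertices by adding leaves until these four vertices have degree $3$. It has no $3$-bridge. Its $2$-blocks are four claws, and only consecutive claws share two vertices. The partition $(\{5,6\},\{1,2\},\{7,8\},\{3,4\})$ is an isolated vertex of $D(X,P_8)$, so $\FS(X,Y)$ is disconnected.

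For joins of two arbitrary graphs, Theorem~\ref{thm_join} addresses only connectedness, and it excludes factors with a single vertex. We leave the remaining count open.

\begin{question}
Is there a formula for $c(X,Y_1\vee Y_2)$, valid for all $Y_1$ and $Y_2$, that extends case (2) of Theorem~\ref{thm_main} and Wilson's theorem?
\end{question}

\end{document}
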